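\documentclass[11pt,reqno]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\prob}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\de}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Dom}{Dom}

\title[Conditioned Brownian motion and an energy estimate]
{Conditioned Brownian motion and an energy estimate for Feynman--Kac semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
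Schmidt recently proved sharp asymptotics for the probability that the time
average of a confining potential along a Brownian path in $\R^d$ lies below a
given level. He deduced that the conditioned path converges in total variation,
on bounded time intervals, to a ground-state diffusion. We give a short proof of
this theorem in full generality. A single inequality compares the characteristic
function of the tilted functional with a Gaussian at all frequencies. It follows
from the $L^2$ energy identity, a scalar linear differential equation and the
Cauchy--Schwarz inequality. The proof needs no analytic perturbation theory, no
spectral theory of non-self-adjoint operators and no band-limited approximation.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Under $\prob_x$, let $W$ be a standard Brownian motion in $\R^d$, $d\geq1$, with
$W_0=x$ and natural filtration $(\cF_t)$. We consider the additive functional
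\[
 A_T=\int_0^TQ(W_s)\de s
\]
of a potential $Q$ that grows at infinity. For large $T$, the event
$\{A_T\leq\theta T\}$ is exponentially unlikely. Aurzada, Lifshits and
Schickentanz \cite{ALS} conjectured, for $d=1$, that conditioning on it turns $W$
into the ground-state diffusion of a Schr\"odinger operator as $T\to\infty$.
Schmidt \cite{Sch} proved this in every dimension, and our purpose is to give a
simpler proof of his theorem. We work throughout under his assumption.

\begin{assumption}\label{ass}
The function $Q:\R^d\to[0,\infty)$ is continuous, and there are $c,p>0$ such that
$Q(x)\geq c|x|^p$ whenever $|x|$ is large enough.
\end{assumption}

For $\beta>0$, write $\lambda(\beta)$ for the lowest eigenvalue of
$H_\beta=-\frac12\Delta+\beta Q$, and $\phi_\beta$ for the corresponding positive
eigenfunction with $\|\phi_\beta\|_2=1$. With the convention $\lambda(0)=0$, put
\[
 q_*=\min Q,\qquad I_Q(\theta)=\sup_{\beta\geq0}\{\lambda(\beta)-\beta\theta\}.
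\]
The \emph{ground-state diffusion}
\begin{equation}\label{eq:sde}
 \mathrm dX_t=\mathrm dB_t+\nabla\log\phi_\beta(X_t)\de t,\qquad X_0=x,
\end{equation}
has the same meaning as in \cite{Sch}. It is the classical weak solution whose
law $\prob^\beta_x$ has, on each $\cF_S$, the $\prob_x$-density
\begin{equation}\label{eq:M}
 M_S^\beta=\e^{\lambda(\beta)S-\beta A_S}\,\frac{\phi_\beta(W_S)}{\phi_\beta(x)};
\end{equation}
see \cite{LHB,Simon79}.

\begin{theorem}[{Schmidt \cite[Theorem 1.2]{Sch}}]\label{thm:main}
Let $\theta>q_*$. The equation $\lambda'(\beta)=\theta$ has exactly one solution
$\beta=\beta_\theta>0$, and $\sigma^2=-\lambda''(\beta)$ is positive. As
$T\to\infty$,
\begin{equation}\label{eq:sharp}
 \prob_x(A_T\leq\theta T+z)\sim
 \frac{\phi_\beta(x)\|\phi_\beta\|_1}{\beta\sqrt{2\pi\sigma^2T}}\,
 \e^{-I_Q(\theta)T+\beta z},
\end{equation}
locally uniformly in $(x,z)\in\R^d\times\R$. For all $x\in\R^d$ and $S<\infty$,
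the law of $(W_t)_{0\leq t\leq S}$ under $\prob_x(\,\cdot\mid A_T\leq\theta T)$
converges in total variation to the law of the diffusion \eqref{eq:sde} on
$[0,S]$.
\end{theorem}

We obtain Theorem~\ref{thm:main} from the following inequality, which is the new
ingredient of this paper.

\begin{theorem}[Gaussian approximation at all frequencies]\label{thm:fourier}
Let $\beta>0$, $Y_T=A_T-\lambda'(\beta)T$ and $\sigma^2=-\lambda''(\beta)$. There
is $C<\infty$ such that for all $x\in\R^d$, $u\in\R\setminus\{0\}$ and $T\geq3$,
\begin{equation}\label{eq:fourier}
 \Bigl|\E_x\bigl[\e^{\lambda(\beta)T-\beta A_T+iuY_T}\bigr]
 -\phi_\beta(x)\|\phi_\beta\|_1\,\e^{-\sigma^2u^2T/2}\Bigr|
 \leq C\bigl(u^2+|u|^{-1/2}\bigr)T^{-3/4}.
\end{equation}
\end{theorem}

\subsection{Proof overview}

When \eqref{eq:fourier} is integrated against a Schwartz function of $u$, the
Gaussian contributes at order $T^{-1/2}$ and the error is $O(T^{-3/4})$. This is
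a local limit theorem for smooth test functions. Squeezing
$\e^{\beta y}\one_{\{y\leq0\}}$ between two of them gives \eqref{eq:sharp}, and
the Markov property then gives the limit of the conditioned path.

To see why \eqref{eq:fourier} holds, write $\phi=\phi_\beta$,
$L=H_\beta-\lambda(\beta)$ and $V=Q-\lambda'(\beta)$. The expectation in
\eqref{eq:fourier} evolves according to
\begin{equation}\label{eq:pde}
 \partial_tf_t=-Lf_t+iuVf_t.
\end{equation}
The term $iuV$ drops out of the energy identity for $\|f_t\|_2^2$. By the
spectral gap of the self-adjoint operator $L$, the component $r_t$ of $f_t$
orthogonal to $\phi$ is therefore square integrable in time, uniformly in $u$.
Only one coordinate of $f_t$ remains. To follow it, solve $Lw=V\phi$ and put
$m_t=\int(\phi+iuw)f_t$. Then
\[
 m_t'=-\tfrac12\sigma^2u^2m_t+u^2\rho_t,
\]
where $\rho_t$ is a linear functional of $r_t$. This equation is exact for every
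real $u$, so small and large frequencies need not be distinguished. It shows that
$f_t$ is close to $\e^{-\sigma^2u^2t/2}\ip{f_0}{\phi}\phi$ on average over time.
The semigroup property turns this average into a bound at each fixed time.

\subsection{Related work}

The case $d=1$, $Q(x)=x^2$ is treated in \cite{ALS}. Its analogues for the
Ornstein--Uhlenbeck process and for Brownian motion with drift are in
\cite{ALW,ADW}. These papers use explicit formulas for quadratic functionals. The
case $z=0$ of \eqref{eq:sharp} goes back to Fatalov \cite{Fatalov}; see
\cite[Section 1.2]{Sch} for a discussion of his argument.

To our knowledge, \cite{Sch} contains the only earlier proof of
Theorem~\ref{thm:main} in this generality. It follows the spectral method of
Nagaev \cite{Nagaev}, as does the recent work of Budway, Sasada and Shkolnikov
\cite{BSS} on occupation times. In \cite{Sch}, the operators $H_{\beta-iu}$ are
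constructed from sectorial forms. Small frequencies are treated by analytic
perturbation theory and Riesz projections. The other frequencies are treated by
the equality case of the diamagnetic inequality and a compactness argument. A
spectral mapping theorem converts this information into semigroup bounds. These
are uniform only for bounded $u$, so Beurling--Selberg majorants are used for the
Fourier inversion. Lemmas~\ref{lem:energy} and~\ref{lem:fixed} below allow us to
omit all of these steps.

We keep the outer structure of \cite{Sch}: exponential tilting in the manner of
Bahadur and Ranga Rao \cite{BR}, separate treatment of the two ends of the time
interval, and the concluding use of Scheff\'e's lemma. A truncation of the
potential and the function $w$ also occur there, the latter in the computation of
$\lambda''$. Our argument for the existence of $\beta_\theta$ is a condensed form
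of \cite[Lemma B.3]{Sch}. No result of \cite{Sch} is assumed.

The devices behind Theorem~\ref{thm:fourier} are familiar elsewhere. The Poisson
equation is a standard route to central limit theorems \cite{Bh,KV}, and
$\phi+iuw$ is a perturbed test function in the sense of homogenization theory
\cite{Evans}. Equation \eqref{eq:pde} has the same form as the equation for a
Fourier mode in Taylor dispersion, where energy methods are well established
\cite{BCW,CZG}. Controlling the undamped component through the dissipated one is
the idea of hypocoercivity \cite{DMS}. Averaging over the intermediate time in
the semigroup law is a standard device from the theory around Datko's theorem
\cite{Datko}. Our contribution is to combine these ideas into the estimate
\eqref{eq:fourier}.

\subsection{Organization and nomenclature}

Section~\ref{sec:proof} proves both theorems. Appendix~\ref{app} computes
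$\lambda'$ and $\lambda''$ from the Rayleigh--Ritz principle and constructs
$\beta_\theta$. We do not discuss the other reference processes considered in
\cite[Section 3]{Sch}.

Functions may be complex valued. We write $\ip fg=\int_{\R^d}f\bar g$ whenever
the integral converges absolutely. The symbol $\|\cdot\|$ denotes the norm of
$L^2=L^2(\R^d)$, and also the norm of operators and functionals on $L^2$. We put
$\|f\|_Q^2=\int(1+Q)|f|^2$ and $P_tf(x)=\E_x[f(W_t)]$. Unless stated otherwise,
constants $C$ depend only on $d$, $Q$ and $\beta$. They may change from line to
line.

\section{Proof of the Main Results}\label{sec:proof}

Fix $\beta>0$. The self-adjoint operator $H_\beta$ is defined by the closed form
\[
 \mathfrak h_\beta[f,g]=\tfrac12\ip{\nabla f}{\nabla g}+\beta\ip{Qf}{g}
 \qquad\text{on}\qquad \cD=\{f\in H^1(\R^d):\|f\|_Q<\infty\}.
\]
We abbreviate $\mathfrak h_\beta[f]=\mathfrak h_\beta[f,f]$, and likewise for
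other forms. We use two textbook facts; see
\cite[Sections XIII.12 and XIII.14]{RS} and \cite{Simon79,Simon82}.
\begin{enumerate}
\item[(F1)] The embedding $\cD\hookrightarrow L^2$ is compact, so $H_\beta$ has
discrete spectrum. The lowest eigenvalue
$\lambda=\lambda(\beta)=\min_{\|f\|=1}\mathfrak h_\beta[f]$ is simple, and its
eigenfunction $\phi=\phi_\beta$ is continuous and strictly positive.
\item[(F2)] Put $L=H_\beta-\lambda$. For $f\in L^2$, the Feynman--Kac formula
$\e^{-tL}f(x)=\E_x[\e^{\lambda t-\beta A_t}f(W_t)]$ holds for almost every $x$.
For $f=\phi$, the right-hand side equals $\phi(x)$ for every $x$; that is,
$\E_x[M^\beta_t]=1$.
\end{enumerate}

Let $\cE[f,g]=\mathfrak h_\beta[f,g]-\lambda\ip fg$ be the form of $L$, so that
$\cE[f,\phi]=0$ for all $f\in\cD$. Let $\cD_0=\{r\in\cD:\ip r\phi=0\}$. By (F1),
$\|r\|^2\leq C\cE[r]$ on $\cD_0$, and hence also
$\mathfrak h_\beta[r]\leq C\cE[r]$. Thus $(\cD_0,\cE)$ is a Hilbert space, and
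\begin{equation}\label{eq:gap}
 \|r\|_Q^2\leq C\cE[r],\qquad r\in\cD_0.
\end{equation}

Put $\theta_\beta=\int Q\phi^2$. Call a continuous function $V:\R^d\to\R$
\emph{admissible} if $|V|\leq Q+\theta_\beta$ and $\int V\phi^2=0$. The example
of interest is $\widetilde Q=Q-\theta_\beta$, and we shall also use its
truncations. For admissible $V$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:V}
 |\ip{Vf}{g}|\leq C\|f\|_Q\|g\|_Q.
\end{equation}
By the Riesz representation theorem there is a unique $w=w_V\in\cD_0$ such that
$\cE[f,w]=\ip{Vf}{\phi}$ for $f\in\cD_0$. It is real by uniqueness. Both sides of
this identity vanish for $f=\phi$, so in fact
\begin{equation}\label{eq:w}
 \cE[f,w]=\ip{Vf}{\phi}\qquad\text{for all }f\in\cD.
\end{equation}
We set
\[
 \kappa_V=\cE[w]=\ip{V\phi}{w}.
\]
The next lemma contains the usual Rayleigh--Schr\"odinger formulas. It is proved
in Appendix~\ref{app}.

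\begin{lemma}\label{lem:lambda}
The function $\lambda$ is twice differentiable on $(0,\infty)$, with
$\lambda'(\beta)=\theta_\beta$ and $\lambda''(\beta)=-2\kappa_{\widetilde Q}<0$.
For each $\theta>q_*$ there is exactly one $\beta_\theta>0$ with
$\lambda'(\beta_\theta)=\theta$, and
$I_Q(\theta)=\lambda(\beta_\theta)-\beta_\theta\theta$.
\end{lemma}

For admissible $V$, $u\in\R$ and $f\in L^2$, define
\[
 K_u^V(t)f(x)=\E_x\Bigl[\exp\Bigl(\lambda t-\beta A_t
   +iu\int_0^tV(W_s)\de s\Bigr)f(W_t)\Bigr].
\]
Our aim is to bound the remainder
\[
 R_u^V(t)=K_u^V(t)-\e^{-\kappa_Vu^2t}\,\Pi,\qquad
 \text{where }\Pi f=\ip f\phi\phi.
\]

Suppose first that $V$ is bounded. By the bounded perturbation theorem
\cite[Section III.1]{EN}, the operator $-L+iuV$ with domain $\Dom L$ generates a
strongly continuous semigroup, given by the series
\[
 \sum_{k\geq0}(iu)^k\int_{0<s_1<\dots<s_k<t}
 \e^{-s_1L}V\e^{-(s_2-s_1)L}\cdots V\e^{-(t-s_k)L}\de s_1\cdots\mathrm ds_k.
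\]
By (F2) and the Markov property, expanding $\exp(iu\int_0^tV(W_s)\de s)$ in the
definition of $K_u^V(t)$ gives the same series. Hence
\begin{equation}\label{eq:semigroup}
 K_u^V(t)=\e^{t(-L+iuV)}\qquad\text{and}\qquad R_u^V(t)^*=R^V_{-u}(t).
\end{equation}

In the next two lemmas, $V$ is bounded and admissible, $\kappa=\kappa_V>0$, and
we drop the superscript $V$. The constants in these lemmas depend on $V$
\emph{only through an upper bound on $\kappa+1/\kappa$}. In particular, they do
not involve $\sup|V|$.

\begin{lemma}\label{lem:energy}
For $u\neq0$ and $f\in\Dom L$ with $\|f\|=1$,
\[
 \Bigl(\int_0^\infty\|R_u(t)f\|^2\de t\Bigr)^{1/2}\leq C(1+|u|).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:semigroup}, the orbit $f_t=K_u(t)f$ stays in $\Dom L$, is
continuously differentiable in $L^2$, and solves \eqref{eq:pde}. Write
$f_t=a_t\phi+r_t$ with $r_t\in\cD_0$. Since $V$ is real,
\[
 \frac{\mathrm d}{\mathrm dt}\|f_t\|^2=-2\cE[f_t]=-2\cE[r_t].
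\]
Thus $\int_0^\infty\cE[r_t]\de t\leq\frac12$, and \eqref{eq:gap} gives
\begin{equation}\label{eq:dissipation}
 \int_0^\infty\|r_t\|_Q^2\de t\leq C.
\end{equation}

Next, test \eqref{eq:pde} against $\phi$ and $w$. By \eqref{eq:w},
\[
 a_t'=iu\ip{Vf_t}{\phi},\qquad
 \frac{\mathrm d}{\mathrm dt}\ip{r_t}{w}
 =\frac{\mathrm d}{\mathrm dt}\ip{f_t}{w}=-\ip{Vf_t}{\phi}+iu\ip{Vf_t}{w}.
\]
The terms containing $\ip{Vf_t}{\phi}$ cancel in the derivative of
$m_t=a_t+iu\ip{r_t}{w}$, leaving
\[
 m_t'=-u^2\ip{Vf_t}{w}=-u^2\bigl(\kappa a_t+\ip{Vr_t}{w}\bigr)
 =-\kappa u^2m_t+u^2\rho_t,
 \qquad \rho_t=\ip{(i\kappa u-V)r_t}{w}.
\]
Solving this equation and returning to $a_t$, we find
\begin{equation}\label{eq:three}
 a_t-\e^{-\kappa u^2t}a_0
 =-iu\ip{r_t}{w}+iu\,\e^{-\kappa u^2t}\ip{r_0}{w}
 +\int_0^tu^2\e^{-\kappa u^2(t-s)}\rho_s\de s.
\end{equation}
We estimate the three terms on the right in $L^2(0,\infty)$, using
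$\|w\|_Q^2\leq C\kappa$. The first has norm at most $C|u|$ by
\eqref{eq:dissipation}. The second has norm at most $\|w\|/\sqrt{2\kappa}$. The
third is the convolution of $\rho$ with a positive kernel of integral $1/\kappa$.
By \eqref{eq:V} we have $|\rho_t|\leq C(1+|u|)\|r_t\|_Q$, so Young's inequality
and \eqref{eq:dissipation} bound its norm by $C(1+|u|)$. Since
\[
 R_u(t)f=(a_t-\e^{-\kappa u^2t}a_0)\phi+r_t,
\]
the lemma follows from these bounds and \eqref{eq:dissipation}.
\end{proof}

\begin{lemma}\label{lem:fixed}
For $u\neq0$ and $t\geq1$,
\begin{equation}\label{eq:operator}
 \|R_u(t)\|\leq C\bigl(u^2+|u|^{-1/2}\bigr)t^{-3/4}.
\end{equation}
\end{lemma}

\begin{proof}
Both $K_u(t)$ and $\e^{-\kappa u^2t}\Pi$ obey the semigroup law. Hence, for
$0\leq s\leq t$,
\[
 R_u(t)=R_u(t-s)R_u(s)+\e^{-\kappa u^2(t-s)}\Pi R_u(s)
 +\e^{-\kappa u^2s}R_u(t-s)\Pi.
\]
For unit vectors $f,g\in\Dom L$, this identity and \eqref{eq:semigroup} imply
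\begin{align*}
 |\ip{R_u(t)f}{g}|\leq{}&\|R_u(s)f\|\,\|R_{-u}(t-s)g\|\\
 &+\e^{-\kappa u^2(t-s)}\|R_u(s)f\|+\e^{-\kappa u^2s}\|R_{-u}(t-s)g\|.
\end{align*}
Integrate over $s\in[0,t]$ and apply the Cauchy--Schwarz inequality to each term.
Using Lemma~\ref{lem:energy} and
\[
 \int_0^t\e^{-2\kappa u^2s}\de s\leq\min\Bigl\{t,\frac1{2\kappa u^2}\Bigr\}
 \leq\Bigl(\frac{t}{2\kappa u^2}\Bigr)^{1/2},
\]
we obtain
\[
 t\,|\ip{R_u(t)f}{g}|\leq C(1+|u|)^2+C(1+|u|)|u|^{-1/2}t^{1/4}
 \leq C\bigl(u^2+|u|^{-1/2}\bigr)t^{1/4}.
\]
This proves \eqref{eq:operator}, because $\Dom L$ is dense in $L^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fourier}]
Now let $V=\widetilde Q$, $w=w_V$ and $\kappa=\kappa_V$. By
Lemma~\ref{lem:lambda}, $Y_t=\int_0^tV(W_s)\de s$ and $\sigma^2=2\kappa>0$.

\smallskip\noindent
\emph{Step 1: the bound \eqref{eq:operator} holds for $V$.}
The functions $V_n=Q\wedge n-\int(Q\wedge n)\phi^2$ are bounded and admissible,
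and they converge to $V$ locally uniformly. Put $w_n=w_{V_n}$. By \eqref{eq:w},
\[
 \cE[w_n-w]=\ip{(V_n-V)(w_n-w)}{\phi}
 \leq\|w_n-w\|_Q\Bigl(\int\frac{(V_n-V)^2}{1+Q}\,\phi^2\Bigr)^{1/2}.
\]
The last integrand is dominated by $C(1+Q)\phi^2$, so the integral tends to zero.
By \eqref{eq:gap}, $\cE[w_n-w]\to0$, and therefore $\kappa_{V_n}\to\kappa$. Thus
\eqref{eq:operator} holds for $V_n$, for all large $n$, with one constant $C$.
For $f\in L^2$, dominated convergence gives $K_u^{V_n}(t)f\to K_u^V(t)f$
pointwise. The convergence also holds in $L^2$, as these functions are bounded in
modulus by $\e^{\lambda t}P_t|f|$. So \eqref{eq:operator} passes to the limit.

\smallskip\noindent
\emph{Step 2: the two ends of the time interval.}
Define
\[
 \Phi_u=\e^{\lambda-\beta A_1+iuY_1},\qquad
 g_u(y)=\E_y[\Phi_u],\qquad \ell_u(f)=\E_x[\Phi_uf(W_1)].
\]
With $t=T-2\geq1$, the Markov property at times $1$ and $T-1$ gives
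\begin{equation}\label{eq:split}
 \E_x\bigl[\e^{\lambda T-\beta A_T+iuY_T}\bigr]=\ell_u\bigl(K_u^V(t)g_u\bigr)
 =\e^{-\kappa u^2t}\ell_u(\phi)\ip{g_u}{\phi}+\ell_u\bigl(R_u^V(t)g_u\bigr).
\end{equation}
Since $|Y_1|\leq A_1+\theta_\beta$, we have
\[
 |\Phi_u|\leq C\e^{-\beta A_1/2},\qquad
 |\Phi_u-\Phi_0|\leq C|u|\,\e^{-\beta A_1/2}.
\]
Jensen's inequality for the time integral gives
$\E_y[\e^{-\beta A_1/2}]\leq\int_0^1P_s(\e^{-\beta Q/2})(y)\de s$. The right-hand
side has $L^2$ norm at most $\|\e^{-\beta Q/2}\|$, which is finite by
Assumption~\ref{ass}. Moreover, $\E_x|f(W_1)|\leq C\|f\|$, because the Gaussian
density is square integrable. Consequently, uniformly in $x$ and $u$,
\begin{equation}\label{eq:ends}
 \|g_u\|+\|\ell_u\|\leq C,\qquad \|g_u-g_0\|+\|\ell_u-\ell_0\|\leq C|u|.
\end{equation}
By (F2) and monotone convergence,
\[
 \ell_0(\phi)=\phi(x),\qquad
 \ip{g_0}{\phi}=\lim_{n\to\infty}\ip{\e^{-L}\one_{\{|\cdot|\leq n\}}}{\phi}
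 =\lim_{n\to\infty}\ip{\one_{\{|\cdot|\leq n\}}}{\phi}=\|\phi\|_1.
\]
In particular, $\phi$ is bounded and integrable.

By \eqref{eq:ends} and $1-\e^{-2\kappa u^2}\leq C|u|$, the first term on the
right of \eqref{eq:split} differs from $\phi(x)\|\phi\|_1\e^{-\kappa u^2T}$ by at
most
\[
 C|u|\,\e^{-\kappa u^2t}\leq C|u|\,(u^2t)^{-3/4}=C|u|^{-1/2}t^{-3/4}.
\]
By \eqref{eq:ends} and Step 1, the second term has modulus at most
$C(u^2+|u|^{-1/2})t^{-3/4}$. Since $t\geq T/3$, this proves \eqref{eq:fourier}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:lambda} provides $\beta=\beta_\theta$ and shows that $\sigma^2>0$
and $I_Q(\theta)=\lambda-\beta\theta$. For bounded measurable $h:\R\to\R$, set
\[
 N_T(h)=\frac{\sqrt{2\pi\sigma^2T}}{\phi(x)\|\phi\|_1}\,
 \E_x\bigl[\e^{\lambda T-\beta A_T}h(Y_T-z)\bigr].
\]
If $h$ is a Schwartz function, then $h(y)=\int\hat h(u)\e^{iuy}\de u$, where
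$\int|\hat h(u)|(u^2+|u|^{-1/2})\de u<\infty$. Integrating the difference in
\eqref{eq:fourier} against $\hat h(u)\e^{-iuz}$ gives
\begin{equation}\label{eq:llt}
 \Bigl|N_T(h)-\int_\R h(y)\,\e^{-(y+z)^2/(2\sigma^2T)}\de y\Bigr|
 \leq\frac{C_h}{\phi(x)}\,T^{-1/4},
\end{equation}
with $C_h$ independent of $x$, $z$ and $T\geq3$. As $\phi$ is continuous and
positive, $N_T(h)\to\int h$ locally uniformly in $(x,z)$.

Let $h_0(y)=\e^{\beta y}\one_{\{y\leq0\}}$. Given $\varepsilon>0$, choose smooth
functions $\eta_\pm$ with
\[
 \one_{(-\infty,-\varepsilon]}\leq\eta_-\leq\one_{(-\infty,0]}
 \leq\eta_+\leq\one_{(-\infty,\varepsilon]}.
\]
Then $h_\pm(y)=\e^{\beta y}\eta_\pm(y)$ are Schwartz functions, their integrals
lie between $\e^{-\beta\varepsilon}/\beta$ and $\e^{\beta\varepsilon}/\beta$, and
$N_T(h_-)\leq N_T(h_0)\leq N_T(h_+)$. It follows that $N_T(h_0)\to1/\beta$
locally uniformly in $(x,z)$. This is \eqref{eq:sharp}, because
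\[
 \e^{\lambda T-\beta A_T}h_0(Y_T-z)
 =\e^{I_Q(\theta)T-\beta z}\,\one_{\{A_T\leq\theta T+z\}}.
\]

Finally, write $F_T(x,z)=\prob_x(A_T\leq\theta T+z)$ and fix $S$. For large $T$,
the Markov property shows that $\prob_x(\,\cdot\mid A_T\leq\theta T)$ has on
$\cF_S$ the $\prob_x$-density
\[
 \frac{F_{T-S}(W_S,\theta S-A_S)}{F_T(x,0)}.
\]
By \eqref{eq:sharp}, this density converges for every path to
\[
 \frac{\phi(W_S)}{\phi(x)}\,\e^{I_Q(\theta)S+\beta(\theta S-A_S)}=M_S^\beta.
\]
By (F2), the limit is again a probability density. Scheff\'e's lemma therefore
gives convergence in $L^1(\prob_x)$. In view of \eqref{eq:M}, the conditioned
laws converge to $\prob_x^\beta$ in total variation on $\cF_S$.
\end{proof}

\begin{remark}
Although we did not need it, the local limit theorem for directly
Riemann-integrable $h$ in \cite[Theorem 1.6]{Sch} also follows from
\eqref{eq:llt}. If such an $h$ has compact support, squeeze it between functions
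in $C_c^\infty$. Since \eqref{eq:llt} is uniform in $z\in\R$, the numbers
$N_T(\one_{[k,k+1]})$ are bounded uniformly in $k$, $z$ and $T\geq3$ for $x$ in a
compact set. This controls the tails of a general $h$. The normalization
$\e^{\lambda T}\E_x[\e^{-\beta A_T}]\to\phi(x)\|\phi\|_1$ follows from
\eqref{eq:split} at $u=0$, where $\|R_0^V(t)\|=\|\e^{-tL}-\Pi\|\to0$ by (F1).
\end{remark}

\appendix

\section{The Ground-State Energy}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:lambda}]
Fix $\beta>0$, and let $V=\widetilde Q$, $w=w_V$ and $\kappa=\kappa_V$. If $w$
were zero, then \eqref{eq:w} with $f\in C_c^\infty$ would give $V\phi=0$. This is
impossible because $Q$ is not constant. Hence $\kappa>0$.

\smallskip\noindent
\emph{Derivatives.}
Let $f=a\phi+r$ be a real unit vector with $r\in\cD_0$, so that $|a|\leq1$. By
\eqref{eq:w},
\begin{equation}\label{eq:rayleigh}
 \mathfrak h_{\beta+\varepsilon}[f]-\lambda(\beta)-\varepsilon\theta_\beta
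 =\cE[f]+\varepsilon\ip{Vf}{f}
 =\cE[r]+2\varepsilon a\,\cE[r,w]+\varepsilon\ip{Vr}{r}.
\end{equation}
For small $|\varepsilon|$, \eqref{eq:gap} and \eqref{eq:V} bound this from below
by
\[
 (1-C|\varepsilon|)\cE[r]-2|\varepsilon|\sqrt{\kappa\,\cE[r]}
 \geq-\frac{\kappa\varepsilon^2}{1-C|\varepsilon|}.
\]
For $f=(\phi-\varepsilon w)/\|\phi-\varepsilon w\|$, the value of
\eqref{eq:rayleigh} is
$(-\kappa\varepsilon^2+\varepsilon^3\ip{Vw}{w})/(1+\varepsilon^2\|w\|^2)$.
Minimizing over $f$, we conclude that
\begin{equation}\label{eq:taylor}
 \lambda(\beta+\varepsilon)
 =\lambda(\beta)+\theta_\beta\varepsilon-\kappa\varepsilon^2+O(|\varepsilon|^3).
\end{equation}
In particular, $\lambda'(\beta)=\theta_\beta$ at every $\beta>0$. As a minimum of
affine functions, $\lambda$ is concave. Thus $\lambda'(\beta+\varepsilon)$ lies
between the slopes of the two chords from $\beta+\varepsilon$ to
$\beta+\varepsilon\pm|\varepsilon|^{3/2}$. By \eqref{eq:taylor}, both slopes are
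$\theta_\beta-2\kappa\varepsilon+O(|\varepsilon|^{3/2})$. This proves
$\lambda''(\beta)=-2\kappa<0$. It follows that $\lambda'$ is continuous and
strictly decreasing.

\smallskip\noindent
\emph{Existence of $\beta_\theta$.}
Let $\theta>q_*$. For every unit vector $f\in C_c^\infty$,
\[
 \tfrac12\|\nabla\phi_\beta\|^2+\beta\lambda'(\beta)=\lambda(\beta)
 \leq\tfrac12\|\nabla f\|^2+\beta\ip{Qf}{f}.
\]
Choosing $f$ supported in the nonempty open set $\{Q<\theta\}$ shows that
$\lambda'(\beta)<\theta$ for large $\beta$. Dilation makes $\|\nabla f\|$
arbitrarily small, so the same inequality shows that $\lambda(\beta)\to0$ and
$\|\nabla\phi_\beta\|\to0$ as $\beta\downarrow0$. Suppose that
$\lambda'(\beta)=\int Q\phi_\beta^2\leq\theta$ for all $\beta$. By the compact
embedding in (F1), $\phi_\beta$ would converge in $L^2$ along a sequence
$\beta\downarrow0$. The limit would be a unit vector of $L^2(\R^d)$ with zero
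gradient, which is impossible.

Hence $\lambda'$ takes values on both sides of $\theta$, and it equals $\theta$
at exactly one point $\beta_\theta$. The function
$\beta\mapsto\lambda(\beta)-\beta\theta$ is continuous and concave on
$[0,\infty)$, so it attains its maximum $I_Q(\theta)$ there.
\end{proof}

\end{document}
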